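\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mf}{\mathcal M_f}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\title[The height of congruences ``\`a la Lucas'']{Maximal unipotent monodromy, local exponents and the height of congruences ``\`a la Lucas''}
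\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\in1+z\Q[[z]]$ be $p$-integral, and annihilated by an operator with a strong Frobenius structure, for all $p$ in an infinite set $\cS$ of primes. Vargas-Montoya proved that maximal unipotent monodromy at zero then gives $f(z)\equiv A_p(z)f(z^{p^l})\bmod p$ for almost all $p\in\cS$, with $A_p$ rational of height at most $Cp^{2l}$. We replace this bound by $Cp^{l+1}$, with an optimal leading constant, and we bound $l$. We also prove a dichotomy. If the local exponents of the minimal operator of $f$ satisfy certain explicit inequalities, the height is $O(p^l)$. Otherwise it has exact order $p^{l+1}$. This decides which of these series belong to the set $\cL(\cS)$ of Adamczewski, Bell and Delaygue, up to finitely many primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

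Let $p$ be a prime number and let $f(z)=\sum_{m\ge0}a(m)z^m\in1+z\Z_{(p)}[[z]]$, with reduction $f_{|p}$ modulo $p$. We say that $f$ satisfies a congruence ``\`a la Lucas'' at $p$ if
\begin{equation}\label{lucas}
f_{|p}(z)=A_p(z)f_{|p}(z^{p^l})
\end{equation}
for some $l\ge1$ and some $A_p\in\Fp(z)$. When $A_p$ is a polynomial of degree less than $p^l$, this means that $a(r+p^lm)\equiv a(r)a(m)\bmod p$ for $0\le r<p^l$. Classical examples are the central binomial coefficients and the Ap\'ery numbers \cite{Ges}.

The height $\hgt(A)$ of a rational function is its degree as a map $\PP\to\PP$. Since $A_p=f_{|p}^{\,1-p^l}$, the number
\[
h_p(f)=\frac{\hgt(A_p)}{p^l-1}
\]
does not depend on the choice of $l$. It is the Weil height of the algebraic function $f_{|p}$. Throughout, $\cS$ is an infinite set of primes, ``almost all'' means all but finitely many, and $\delta=z\,d/dz$.

\begin{defi}
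Let $f\in1+z\Q[[z]]$ be $p$-integral for every $p\in\cS$.
\begin{enumerate}[label=(\alph*)]
\item $f\in\cL(\cS)$ if \eqref{lucas} holds for every $p\in\cS$ and $h_p(f)$ is bounded on $\cS$.
\item $f\in\cF(\cS)$ if $f$ is annihilated by a nonzero operator $\cH\in\Q(z)[\delta]$ that has a strong Frobenius structure for every $p\in\cS$ (see \S\ref{padic}). We write $N$ for the order of $\cH$ and $\tau_p$ for the period of this structure.
\end{enumerate}
\end{defi}

Adamczewski, Bell and Delaygue \cite{ABD} introduced $\cL(\cS)$. They proved that elements of $\cL(\cS)$ are algebraically dependent over $\Q(z)$ only if some nontrivial monomial in them is rational. Vargas-Montoya asked which conditions on differential operators ensure that an element of $\cF(\cS)$ lies in $\cL(\cS)$. Following him, call a Fuchsian operator \emph{MOM at zero} if all its exponents at $0$ vanish.

\begin{theoA}[{\cite[Th\'eor\`eme 1]{VM}}]
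Let $f\in\cF(\cS)$ be annihilated by an operator that is MOM at zero.
\begin{enumerate}
\item For almost all $p\in\cS$, \eqref{lucas} holds for some $l=l_p$, with $\hgt(A_p)\le Cp^{2l}$ and $C$ independent of $p$.
\item If moreover each $p\in\cS$ has a power $q>1$ such that $a(qm)\equiv a(m)\bmod p$ for all $m$, then $f\in\cL(\cS')$ for a cofinite subset $\cS'$ of $\cS$.
\end{enumerate}
\end{theoA}

Part (1) puts no bound on $l_p$, and hence none on $h_p(f)$. Part (2) requires congruences that must be found separately for each series. Some extra condition is needed, because $\mathfrak f_2={}_2F_1(-\frac12,\frac12;1;16z)$ has $h_p(\mathfrak f_2)=p/2$ for odd $p$ \cite[\S7]{VM}. Later, Vargas-Montoya \cite{VM25} lifted \eqref{lucas} to an identity of $p$-adic analytic elements when the MOM operator itself has a Frobenius structure. In geometric settings, congruences of this kind are related to Hasse invariants: see Yu \cite{Yu} for Calabi--Yau pencils and Bogo and Li \cite{BL} for curves in Hilbert modular varieties. We know of no earlier improvement of the exponent $2l$.

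We determine the order of growth of $h_p(f)$ from the local exponents. Let $\Mf$ be the minimal operator of $f\in\cF(\cS)$ and let $n$ be its order. It is Fuchsian with rational exponents (Lemma~\ref{rational}). Let $e_1(x)\le\dots\le e_n(x)$ be its exponents at $x\in\PP(\Qb)$, so that $e_i(x)=i-1$ at an ordinary point.

\begin{defi}\label{defpos}
For $1\le j\le n$ put
\[
d_j=j(j-1)+\sum_{x\in\PP(\Qb)}\Bigl(e_1(x)+\dots+e_j(x)-\binom j2\Bigr).
\]
We say that $\Mf$ is \emph{positive} if $d_1,\dots,d_{n-1}>0$. A \emph{MUM point} of $\Mf$ is a point of $\PP$ at which the local monodromy has a single Jordan block.
\end{defi}

Fuchs' relation says that $d_n=0$. Under the hypothesis of Theorem~A, the origin is a MUM point of $\Mf$. Let $s$ be the number of points with nontrivial local monodromy, let $D$ be the least common denominator of the exponents, and put $e^{\pm}=\sum_x\max(0,\pm e_1(x))$.

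\begin{theo}\label{main}
Let $f\in\cF(\cS)$, and suppose that $\Mf$ is positive or has a MUM point. Then, for almost all $p\in\cS$, equation \eqref{lucas} holds with some $l\le N\tau_p/n$, and the following estimates hold.
\begin{enumerate}
\item If $\Mf$ is positive, then $h_p(f)\le e^+$. More precisely, the order of $A_p$ is at least $-(p^l-1)e_1(x)$ at the reduction of each singular point $x$ of $\Mf$, and $A_p$ has no other pole.
\item If $\Mf$ is not positive, then, with $C$ independent of $p$,
\[
\frac{p}{(n-1)D}-C\ \le\ h_p(f)\ \le\ \frac{(n-1)(s-2)}2\,p+e^- .
\]
\end{enumerate}
\end{theo}

\begin{cor}\label{crit}
In Theorem~A(1), the bound $Cp^{2l}$ can be replaced by $Cp^{l+1}$. Under the same hypotheses the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Mf$ is positive;
\item $f\in\cL(\cS')$ for a cofinite subset $\cS'$ of $\cS$;
\item $f\in\cL(\cS')$ for some infinite subset $\cS'$ of $\cS$.
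\end{enumerate}
\end{cor}

The constant $(n-1)(s-2)/2$ is optimal for all $n\ge2$ and $s\ge3$. Without a MUM point, no bound $h_p(f)=O(p^r)$ with $r$ fixed holds for all series satisfying \eqref{lucas}, even when $n=2$. Both facts are proved in Section~\ref{optimal}. Our second result describes the series in case (2).

\begin{theo}\label{second}
Let $f\in\cF(\cS)$ and suppose that $\Mf$ has a MUM point. Then $\Q(z)[\delta]f$ contains a series $g\in\cL(\cS')$, with $\cS'$ cofinite in $\cS$, and $f\in\Q(z)[\delta]g$. Every element of $\Q(z)[\delta]f$ that lies in $\cL(\cS'')$ for some infinite $\cS''\subset\cS$ belongs to $\Q(z)g$.
\end{theo}

Section~\ref{operators} interprets the $d_j$ as degrees. Section~\ref{strategy} outlines the proof and the origin of its ideas, and Section~\ref{example} treats hypergeometric series. In Section~\ref{proofs} we deduce both theorems from two lemmas, which are proved in Section~\ref{lemmas}. Section~\ref{optimal} deals with optimality and Section~\ref{CY} with Calabi--Yau equations.

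\section{Differential operators}\label{operators}

\subsection{Bundles and connections}
Let $k$ be an algebraically closed field. A \emph{marking} is a finite set $\Sigma\subset\PP(k)$ containing $0$ and $\infty$, together with positive integers $D_x$ that are invertible in $k$ and equal to $1$ for $x\notin\Sigma$. Put $t_x=(z-x)^{1/D_x}$ and $t_\infty=z^{-1/D_\infty}$. Normalize the valuation of $k((t_x))$ by $v_x(t_x)=1/D_x$. Put
\[
w_x=t_x\quad(x\in\Sigma),\qquad w_x=z\quad(x\notin\Sigma),\qquad \theta_x=w_x\frac d{dw_x}=c_x\delta .
\]
Then $v_x(c_x)=1$ on $\Sigma\setminus\{0,\infty\}$, and $v_x(c_x)=0$ elsewhere.

A \emph{bundle} is a finite-dimensional $k(z)$-space $B$ with a $k[[t_x]]$-lattice $B_x\subset B\otimes k((t_x))$ for each $x$, such that a basis of $B$ spans $B_x$ for almost all $x$. Subspaces, quotients and exterior powers inherit lattices. A \emph{morphism} is a linear map that sends lattices into lattices. Put $v_x(b)=\sup\{v_x(a):b\in aB_x\}$ and, for a basis $b_1,\dots,b_m$,
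\[
\deg B=\sum_xv_x(b_1\wedge\dots\wedge b_m).
\]
The degree is additive in exact sequences. If $u:B\to B'$ is linear and bijective, and $a_xu(B_x)\subset B'_x$ with almost all $a_x$ units, then
\begin{equation}\label{degineq}
\deg B'\ge\deg B-\rk B\cdot\sum_xv_x(a_x).
\end{equation}
Let $\mu(B)$ be the infimum of $\deg Q/\rk Q$ over the nonzero quotients $Q$ of $B$. For $u$ as above but only surjective, and for any subspace $G\subset B$, we deduce
\begin{equation}\label{muineq}
\mu(B')\ge\mu(B)-\sum_xv_x(a_x),\qquad \mu(B)\ge\min(\mu(G),\mu(B/G)).
\end{equation}
In particular $\mu(B)>-\infty$. In characteristic $p$, the Frobenius pullback $F^*B$ is a bundle with $v_x(a\otimes b)=v_x(a)+pv_x(b)$.

A \emph{connection} is a bundle with a differential module structure such that $\theta_xB_x\subset B_x$ for all $x$, and such that the \emph{residue} at each $x\in\Sigma$ is nilpotent. The residue is the action of $\theta_x$ on $B_x/t_xB_x$. If $b$ spans the determinant of a horizontal subspace $G$ and $\delta b=ab$, then $a\,dz/z$ has residue $v_x(b)$ at $x$. Hence
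\begin{equation}\label{residue}
\text{the rational number }\deg G\text{ has image }0\text{ in }k .
\end{equation}
A connection of degree $0$ is \emph{stable} (resp.\ \emph{semistable}) if its proper nonzero horizontal subspaces have degree $<0$ (resp.\ $\le0$). By \eqref{degineq}, a nonzero horizontal morphism from a stable connection to a semistable one is injective.

For $b\in B$, let $G_j(b)$ be the span of $b,\delta b,\dots,\delta^{j-1}b$. If $B$ has rank $n$, we call $b$ \emph{positive} when $G_n(b)=B$ and $\deg G_j(b)>0$ for $0<j<n$.

\begin{lem}\label{positive}
Let $b$ be a positive vector of a connection $B$ of rank $n$ and degree $0$.
\begin{enumerate}[label=(\alph*)]
\item $B$ is stable.
\item Every positive vector of $B$ lies in $k(z)b$.
\item $\deg G_1(b)\le(n-1)(s-2)/2$, where $s$ is the number of $x\in\Sigma$ at which $D_x>1$ or the residue is nonzero.
\end{enumerate}
\end{lem}

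\begin{proof}
(a) A horizontal quotient of rank $j$ is generated by the image of $b$. So $G_j(b)$ maps bijectively onto it, and its degree is positive if $0<j<n$.

(b) Let $b'\in G_{r+1}(b)\setminus G_r(b)$ be positive, with $r\ge1$. Then $G_{n-r}(b')\to B/G_r(b)$ is a bijective morphism from a bundle of positive degree to one of negative degree. This contradicts \eqref{degineq}.

(c) Let $\gamma_j$ be the degree of $G_j(b)/G_{j-1}(b)$. For $j<n$, $\delta$ induces a linear bijection from this line to the next one. The map $c_x\delta$ respects the lattices at $x$, and so does $t_x^{-1}c_x\delta$ at the $|\Sigma|-s$ points of $\Sigma$ not counted by $s$. Thus $\gamma_{j+1}\ge\gamma_j-(s-2)$. Now use $\gamma_1+\dots+\gamma_n=0$.
\end{proof}

\subsection{Exponents and reduction}\label{reduction}
Let $U$ be a regular singular differential module over $\Qb(z)$ with rational exponents, and fix a basis. A marking is \emph{adapted} to $U$ if $\Sigma$ contains the poles of the matrix of $\delta$ and $D_x$ is a common denominator of the exponents at $x$. Then $U$ is a connection: at $x\notin\Sigma$ take the span of the basis, and at $x\in\Sigma$ take Deligne's lattice, the unique $\theta_x$-stable lattice with nilpotent residue. It has degree $0$ by \eqref{residue}. Enlarging the marking changes no degree.

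We apply this to $V=\Qb(z)[\delta]/\Qb(z)[\delta]\Mf$. We write $\ff$ for the class of $1$ and use the basis $\ff,\dots,\delta^{n-1}\ff$. Sending $\ff$ to $f$ embeds $V$ in $\Qb((z))$.

\begin{lem}\label{degrees}
We have $v_x(\ff)=e_1(x)$ and $\deg G_j(\ff)=d_j$. So $\ff$ is positive if and only if $\Mf$ is.
\end{lem}

\begin{proof}
We may assume $x\in\Sigma$; write $t,\theta$ for $t_x,\theta_x$. By Fuchs' criterion, $\ff,\dots,\theta^{n-1}\ff$ span a $\theta$-stable lattice $\Lambda$, and $\theta$ has eigenvalues $D_xe_i(x)$ on $\Lambda/t\Lambda$. Choose a basis $(b_i)$ of $V_x$ such that $(t^{a_i}b_i)$ is a basis of $\Lambda$, with $a_1\le\dots\le a_n$. Filter $\Lambda/t\Lambda$ by the images of $\Lambda\cap t^aV_x$. The operator $\theta-a$ is nilpotent on the $a$-th graded piece, so $a_i=D_xe_i(x)$.

After a change of basis within each block of equal $a_i$, the last $n-j$ basis vectors span a $\theta$-stable subspace of $\Lambda/t\Lambda$. The quotient by this subspace is cyclic, with basis $\ff,\dots,\theta^{j-1}\ff$. So the coefficient of $b_1\wedge\dots\wedge b_j$ in $\ff\wedge\dots\wedge\theta^{j-1}\ff$ has order exactly $a_1+\dots+a_j$, and no coefficient has smaller order. Therefore
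\[
v_x(\ff\wedge\dots\wedge\delta^{j-1}\ff)=e_1(x)+\dots+e_j(x)-\binom j2v_x(c_x).
\]
Summing over $x$ gives $d_j$.
\end{proof}

For each $p$ fix an embedding $\Qb\subset\mathbb C_p$. For $x\in\Sigma$ choose a basis of $U_x$ with coordinates in $\Qb(t_x)$. For $U=V$ we choose it compatible with the flag $(G_j(\ff))$. These finitely many data are defined over a ring of $S$-integers. For almost all $p$ they reduce to a connection $\overline U$ over $\overline{\mathbb F}_p$. The orders $v_x$ of a fixed vector, the degree of a fixed subspace and the Jordan types of the residues are preserved for almost all $p$.

\begin{lem}\label{spread}
If $U$ is irreducible, then $\overline U$ is stable for almost all $p$. If $\overline U$ has a positive vector for infinitely many $p$, then $U$ has one.
\end{lem}

\begin{proof}
Give a subspace of $\overline U$ coprime polynomial Pl\"ucker coordinates, of maximal degree $d$. Its degree is at most $C-d$, with $C$ independent of $p$. So $d\le C$ for subspaces of nonnegative degree.

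Among coordinates of degree at most $C$, those that define a horizontal subspace form a constructible set over the ring of definition. So do the coordinates of positive vectors $b$. Indeed, $\deg G_j(b)$ is determined by boundedly many Taylor coefficients of the coordinates of $b\wedge\dots\wedge\delta^{j-1}b$ at the points of $\Sigma$, and by the degree of their greatest common divisor. By Chevalley's theorem, a constructible set with points in infinitely many characteristics has a $\Qb$-point.
\end{proof}

\section{Strategy of the proof of Theorem \ref{main}}\label{strategy}

As in \cite{Ch,VM}, we take successive Frobenius antecedents of $V$, and use the fact that maximal unipotent monodromy persists. The proof has three parts.

\smallskip
--- We give the antecedents canonical lattices and bound the degrees of their reductions $B_0,B_1,\dots$ uniformly (Proposition~\ref{descent}).

\smallskip
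--- We show that the sequence $(B_i)$ is periodic from its first term (Lemma~\ref{chain}). Eventual periodicity, which is what \cite{VM} uses, would not suffice, since each step of a preperiod can cost a factor $p$ in the height. The given Frobenius structure belongs to $\cH$ rather than $\Mf$, and is only defined over the analytic elements. We must therefore extend horizontal maps across residue discs (Proposition~\ref{extension}). De Jong \cite{dJ} and Kedlaya \cite{Ked04} proved such results when the Frobenius structure already extends, and Abe \cite{Abe} showed that they can fail without one. We prove the case we need from the degree bounds.

\smallskip
--- Periodicity expresses $f_{|p}$ as a product of Hasse invariants, whose divisors give the upper bounds. The lower bound comes from \eqref{residue}.

\smallskip
The notions of Section~\ref{operators} come from Hodge theory. Positivity means that the graded Higgs bundle of the flag $(G_j)$ is stable. Lemma~\ref{positive}(b) is a case of Simpson's uniqueness theorem \cite{Sim}, and Lemma~\ref{positive}(c) is an Arakelov inequality \cite{Pet}. Lemma~\ref{degrees} follows the computation of Hodge degrees in \cite{EKMZ,DHT}. The sequence $(B_i)$ is an analogue, run backwards, of the Higgs--de Rham flow of \cite{LSZ}. We do not assume that $f$ comes from geometry.

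\section{A first example}\label{example}

Let $n\ge2$, let $a_1\le\dots\le a_n$ lie in $\Q\setminus\Z$, and let
\[
f(z)=\sum_{m\ge0}\frac{(a_1)_m\cdots(a_n)_m}{m!^n}z^m .
\]
The operator $\Mf=\delta^n-z\prod_i(\delta+a_i)$ is irreducible and MOM at zero. Irreducible hypergeometric operators with rational parameters have a strong Frobenius structure for almost all $p$ \cite[Th\'eor\`eme 6.2]{VM21}, and $f$ is $p$-integral for almost all $p$. The exponents are $a_1,\dots,a_n$ at $\infty$, and $0,\dots,n-2$ and $n-1-\sum a_i$ at $1$. Hence, for $0<j<n$,
\[
d_j=\min\bigl(a_1+\dots+a_j,\ (1-a_{j+1})+\dots+(1-a_n)\bigr).
\]
So $\Mf$ is positive exactly when all $a_i$ lie in $(0,1)$. In every other case $h_p(f)\asymp p$.

For instance, after rescaling $z$, we find that $\mathfrak f_r=\sum_m\frac{-1}{2m-1}\binom{2m}m^rz^m$ lies in no $\cL(\cS)$, for any $r\ge2$. The case $r=2$ is in \cite[\S7]{VM}.

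\section{Proof of Theorems \ref{main} and \ref{second}}\label{proofs}

We use two lemmas, proved in Section~\ref{lemmas}. From now on $k=\overline{\mathbb F}_p$.

\begin{lem}\label{rational}
If $f\in\cF(\cS)$, then $\cH$ is Fuchsian with rational exponents, and hence so is $\Mf$.
\end{lem}

We give $V$ an adapted marking with each $D_x$ minimal. The integer $s$ of Lemma~\ref{positive} is then that of Theorem~\ref{main}.

\begin{lem}\label{chain}
Under the hypotheses of Theorem~\ref{main}, $V$ is irreducible. For almost all $p\in\cS$ there are connections $B_i$ $(i\ge0)$ of rank $n$ and degree $0$, morphisms $\iota_i:B_i\to F^*B_{i+1}$ and horizontal $k(z)$-linear maps $\lambda_i:B_i\to k((z))$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $B_0=\overline V$ and $\lambda_0(\ff)=f_{|p}$. The residue of $B_i$ vanishes wherever that of $B_0$ does.
\item If $\iota_i(b)=\sum a_j\otimes b_j$, then $\lambda_i(b)=\sum a_j\lambda_{i+1}(b_j)^p$.
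\item There is an $l$ with $1\le l\le N\tau_p/n$ such that $(B_{i+l},\iota_{i+l})=(B_i,\iota_i)$ for all $i\ge0$.
\item The image of $\iota_i$ is $F^*I_{i+1}$ for a subspace $I_{i+1}\subset B_{i+1}$. Put $I_0=I_l$. If $\Mf$ is positive, then $I_0=k(z)\ff$. If $\Mf$ has a MUM point, then each $I_i$ is a line spanned by a positive vector.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{second}]
Let $p\in\cS$ be large and put $q=p^l$. For $y\in k((z))^\times$ with $y^{q-1}\in k(z)$, put $v_x(y)=v_x(y^{q-1})/(q-1)$. These numbers have sum $0$. The Weil height of $y$ is
\[
h(y)=\sum_x\max(0,v_x(y))=\sum_x\max(0,-v_x(y)).
\]

Suppose that $I_i$ is a line, spanned by $b$, and that $y=\lambda_i(b)\ne0$. We claim that
\begin{equation}\label{hasse}
y^{q-1}\in k(z)\qquad\text{and}\qquad v_x(y)\le v_x(b)\quad\text{for all }x .
\end{equation}
Indeed, composing $l$ consecutive maps $\iota$ gives a morphism $B_i\to(F^*)^lB_i$ that sends $b$ to $H\otimes b$, with $H\in k(z)$. Hence $v_x(H)+qv_x(b)\ge v_x(b)$. The series $y_j=\lambda_{i+jl}(b)$ satisfy $y_j=Hy_{j+1}^q$, so they are nonzero and $y_0/y_1=(y_j/y_{j+1})^{q^j}$ for all $j$. It follows that $y_0/y_1\in k^\times$. Thus $y^{1-q}\in k^\times H$, which proves \eqref{hasse}.

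\smallskip
\emph{The positive case.} Apply \eqref{hasse} with $i=0$ and $b=\ff$. Then $A_p=f_{|p}^{\,1-q}$ lies in $k(z)\cap\Fp[[z]]\subset\Fp(z)$, and $v_x(A_p)\ge-(q-1)v_x(\ff)$. With Lemma~\ref{degrees}, this proves Theorem~\ref{main}(1).

\smallskip
\emph{The upper bound.} From now on $\Mf$ has a MUM point. Let $b$ span $I_1$, write $\iota_0(\ff)=H_0\otimes b$, and put $y=\lambda_1(b)$. Then $f_{|p}=H_0y^p$, so \eqref{lucas} follows from \eqref{hasse}. The numbers $Z_x=v_x(b)-v_x(y)$ are nonnegative and have sum $\deg I_1$. Since $\iota_0$ is a morphism,
\[
v_x(f_{|p})=v_x(H_0)+pv_x(b)-pZ_x\ge v_x(\ff)-pZ_x .
\]
Hence $h_p(f)\le e^-+p\deg I_1$. By Lemma~\ref{positive}(c), $\deg I_1\le(n-1)(s-2)/2$.

\smallskip
\emph{The series $g$.} By Lemmas~\ref{chain}(d) and~\ref{spread}, $V$ has a positive vector $\mathbf g$. The line it spans is unique, hence Galois invariant, so we may take $\mathbf g\in\Q(z)[\delta]\ff$. After multiplication by a monomial, the corresponding series $g$ lies in $1+z\Q[[z]]$. Since $\mathbf g$ generates $V$, we have $f\in\Q(z)[\delta]g$. For large $p\in\cS$, the series $g$ is $p$-integral and the reduction of $\mathbf g$ is positive. It spans $I_0$ by Lemma~\ref{positive}(b). So \eqref{hasse} gives $h_p(g)\le\sum_x\max(0,v_x(\mathbf g))$, and $g\in\cL(\cS')$.

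\smallskip
\emph{The lower bound.} Let $\mathbf u\in\Q(z)[\delta]\ff$ correspond to a series $u\in1+z\Q[[z]]$ that is not in $\Q(z)g$. For large $p$, the reductions of $\mathbf u$ and $\mathbf g$ are linearly independent. The map $\lambda_0$ has rank one, so $u_{|p}/g_{|p}=P/Q$ with coprime $P,Q\in k[z]$. Put $d=\hgt(P/Q)$.

The vector $b=Q\mathbf u-P\mathbf g\in B_0$ is nonzero and lies in $\ker\lambda_0$. It therefore generates a horizontal subspace $G=G_j(b)$ of dimension $j$ with $0<j<n$. As $B_0$ is stable by Lemma~\ref{spread}, $D\deg G$ is a negative integer. By \eqref{residue} it is divisible by $p$, so
\[
\deg G\le-p/D .
\]
On the other hand, each $\delta^ib$ with $i<j$ is a combination of the fixed vectors $\delta^r\mathbf u,\delta^r\mathbf g$ $(r<n)$ with polynomial coefficients of degree at most $d$. Hence
\[
\deg G=\sum_xv_x(b\wedge\dots\wedge\delta^{j-1}b)\ge-jd-O(1).
\]
We conclude that
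\[
h_p(u)\ge d-h_p(g)\ge\frac p{(n-1)D}-O(1).
\]
This completes the proof of Theorem~\ref{second}. If $\Mf$ is not positive, then $f\notin\Q(z)g$ by Lemma~\ref{degrees}, and taking $u=f$ completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Proof of Lemmas \ref{rational} and \ref{chain}}\label{lemmas}

We state three propositions, deduce the two lemmas from them, and then prove the propositions.

\subsection{$p$-adic differential equations}\label{padic}
Let $p\ge3$. Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$, and let $K=W[1/p]$. Let $E$ be the completion of $K(z)$ for the Gauss norm, and $\cO$ its ring of integers, whose residue field is $k(z)$. Let $\phi$ be the continuous $\sigma$-linear endomorphism of $E$ with $\phi(z)=z^p$. For a differential module $U$ over $E$, let $\varphi:U\to\phi^*U$ be the map $u\mapsto1\otimes u$, so that $\delta\varphi=p\varphi\delta$. A \emph{lattice} of $U$ always means a $\delta$-stable $\cO$-lattice.

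The module $U$ is \emph{solvable} if it has a basis of solutions in the generic open unit disc. We use the following standard facts \cite{DGS,Ked}.
\begin{itemize}
\item Solvability passes to subquotients, duals, tensor products and $\phi^*$. It holds if $(\phi^*)^\tau U\simeq U$ for some $\tau\ge1$.
\item A solvable module has lattices, and on each of them the $p$-curvature $\delta^p-\delta$ is nilpotent modulo $p$.
\item A solvable module $U$ equals $\phi^*U'$ for a solvable module $U'$, its \emph{antecedent} (Christol--Dwork; see \cite[Theorem 10.4.2]{Ked}).
\end{itemize}
We have $U=\bigoplus_{0\le i<p}z^i\varphi(U')$, and $\delta-i$ is topologically nilpotent on the $i$-th summand. So $U'$ is unique and functorial. Every lattice $M$ is the sum of its intersections with these summands, and is therefore spanned by $M\cap\varphi(U')$.

Let $M'$ be the lattice of $U'$ generated by $\varphi^{-1}(M)$ under $\delta$. Let $I$ be the image of $\varphi^{-1}(M)$ in $\overline M{}'=M'/pM'$. Then $I$ generates $\overline M{}'$ under $\delta$, and the inclusion $M\subset\phi^*M'$ induces a map
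\[
\iota:\overline M\longrightarrow F^*\overline M{}'\qquad\text{with image }F^*I .
\]
We write $U_i$ and $M_i$ for the iterates of $U\mapsto U'$ and $M\mapsto M'$, with $U_0=U$ and $M_0=M$.

Let $X$ be the differential module of $\cH$. A \emph{strong Frobenius structure of period $\tau$} is an isomorphism $(\phi^*)^\tau X\simeq X$ over the field of analytic elements $E\widehat\otimes_K\mathbb C_p$. This agrees with the definition in \cite{VM}, since $\cH$ has rational coefficients. Expand the matrix of the isomorphism on a Banach basis of $\mathbb C_p$ over $K$. Its components solve the same linear differential system. They span a finite-dimensional $K$-space on which the determinant is not identically zero. So there is such an isomorphism over $E$, and $X_\tau\simeq X$.

\smallskip
Fix a marking over $k$ and a lift to $\PP(W)$ of each $x\in\PP(k)$, lifting $0$ and $\infty$ to themselves. Define $t_x,w_x,\theta_x$ as before, using these lifts. Put $R_x=W[[t_x]]$, and let $\cO_x\supset\cO$ be the $p$-adic completion of $R_x[1/t_x]$.

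\begin{defi}
A \emph{log module} is a solvable module $U$ together with a free $\theta_x$-stable $R_x[1/p]$-module $U_x$ for each $x$, such that $U_x\otimes\cO_x=U\otimes\cO_x$ and some basis of $U$ spans $U_x$ for almost all $x$. Its \emph{residue} at $x\in\Sigma$ is the action of $\theta_x$ on $U_x/t_xU_x$, and its \emph{exponents} are the eigenvalues of the residues. It is \emph{nilpotent} if all exponents are $0$.
\end{defi}

For a lattice $M$, put $M_x=U_x\cap(M\otimes\cO_x)$. This $R_x$-module is finitely generated, because $R_x[1/p]\cap\cO_x=R_x$. The quotient $M_x/pM_x$ embeds in $\overline M\otimes k((t_x))$, so it is free over $k[[t_x]]$. Hence $M_x$ is free, and $M_x\otimes\cO_x=M\otimes\cO_x$. Since $K(z)$ is dense in $E$, some basis of $M$ spans $M_x$ for almost all $x$. Thus $\overline M$ is a bundle, and it is a connection if $U$ is nilpotent. Its degree, written $\deg U$, does not depend on $M$, because $\det M$ is unique up to a power of $p$.

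For almost all $p$, the data of \S\ref{reduction} define a nilpotent log module of degree $0$. The chosen basis spans a lattice whose reduction is the connection considered there.

Let $\phi_x$ be the $\sigma$-linear Frobenius lift of $R_x$ and $\cO_x$ with $\phi_x(w_x)=w_x^p$. Then $\eta_x=\phi_x(z)-z^p$ lies in $p\cO_x$, and vanishes if $x\notin\Sigma$. The usual change of Frobenius lift \cite[\S17.3]{Ked},
\begin{equation}\label{taylor}
\varphi_x(u)=\sum_{i\ge0}\frac{\eta_x^i}{i!}\,\varphi(\partial^iu),\qquad u\in U,\quad\partial=d/dz,
\end{equation}
extends to a $\phi_x$-linear map $\varphi_x:U\otimes\cO_x\to\phi^*U\otimes\cO_x$ with $\theta_x\varphi_x=p\varphi_x\theta_x$. On a lattice $M$ we have $\varphi_x\equiv\varphi\bmod p\,\phi^*M$. We make $\phi^*U$ a log module by setting $(\phi^*U)_x=R_x\varphi_x(U_x)$. Then $\overline{\phi^*M}=F^*\overline M$ as bundles, so $\deg\phi^*U=p\deg U$.

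Conversely, for a log module $U$ with a lattice $M$, put
\[
U'_x=\varphi_x^{-1}(U_x),\qquad \widetilde M_x=\varphi_x^{-1}(M_x)\subset M'\otimes\cO_x .
\]

\begin{prop}\label{descent}
Let $U$ be a log module of rank $m$ and let $M$ be a lattice.
\begin{enumerate}[label=(\alph*)]
\item $U'$ is a log module. Each exponent $\alpha$ of $U$ gives an exponent $\alpha'$ of $U'$ at the same point, with $p\alpha'-\alpha\in\{0,\dots,p-1\}$, and these are all its exponents.
\item If $U$ is nilpotent, then $M_x=R_x\varphi_x(\widetilde M_x)$ for all $x$. So $U=\phi^*U'$ as log modules, and $U'$ is nilpotent.
\item Put $C=(1+2m^2|\Sigma|)\max_xD_x$. For all large $i$ we have $\mu(\overline M_i)\ge-2m|\Sigma|$ and, for every $x$,
\begin{equation}\label{zero}
t_x^CM_{i+1,x}\subset\sum_{j<m}R_x\theta_x^j\widetilde M_{i,x}+pM_{i+1,x}.
\end{equation}
\end{enumerate}
\end{prop}

In the next two statements, $p$ is large in terms of the ranks, $|\Sigma|$ and $\max D_x$ only.

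\begin{prop}\label{extension}
Let $T:U\to Y$ be a horizontal $E$-linear map between nilpotent log modules. Then $T(U_x)\subset Y_x$ for all $x$.
\end{prop}

\begin{prop}\label{exponents}
Let $U$ be a log module such that $U_\tau\simeq U$ as differential modules over $E$, for some $\tau\ge1$. Then the exponents of $U$ are rational.
\end{prop}

\subsection{Proof of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{rational}]
The operator $\cH$ has nilpotent $p$-curvature for infinitely many $p$, so it is Fuchsian by the theorem of Katz and Honda \cite[III.6.1]{DGS}. Take all $D_x=1$, and at each $x\in\Sigma$ use the basis $1,\theta_x,\dots,\theta_x^{N-1}$. For large $p\in\cS$ this makes $X$ a log module whose exponents are those of $\cH$. Apply Proposition~\ref{exponents}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{chain}]
Let $p\in\cS$ be large. We also write $V$ for the associated nilpotent log module. It is solvable because it is a quotient of $X$.

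\smallskip
\textbf{First step.} \emph{Construction.} Let $M_0$ be the lattice spanned by the $\delta^j\ff$. Put $B_i=\overline M_i$, and let $\iota_i$ and $I_{i+1}$ be as in \S\ref{padic}. By Proposition~\ref{descent}(b), the $B_i$ are connections of degree $0$, the $\iota_i$ are morphisms, and zero residues remain zero.

Let $\mathcal A$ be the $p$-adic completion of $W((z))$. Sending $\ff$ to $f$ gives a horizontal map $\ell_0:M_0\to\mathcal A$. The elements of $\mathcal A$ on which $\delta$ is topologically nilpotent form the subring $\phi(\mathcal A)$. So there are unique horizontal maps $\ell_i:M_i\to\mathcal A$ with $\ell_i\varphi=\phi\ell_{i+1}$. Their reductions $\lambda_i$ satisfy (a) and (b).

\smallskip
\textbf{Second step.} \emph{Cyclic lattices.} Let $M$ be a lattice in one of the $V_i$. Call $M$ \emph{cyclic} if, for some point $x$ and some vector $e$, the vectors $\varphi_x(p^j\theta_x^je)=\theta_x^j\varphi_x(e)$, $0\le j<n$, form a basis of $M\otimes\cO_x$.

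In that case $e\in M'\otimes\cO_x$, and the image of $\iota$ is spanned at $x$ by $1\otimes e$. So $I$ is a line, say $I=k(z)b$. Since $I$ generates $\overline M{}'$, the vectors $\theta_x^je$ form a basis of $M'\otimes\cO_x$.

It follows that $\theta_x^n\varphi_x(e)\in pM\otimes\cO_x$. Hence the $p$-curvature $\theta_x^p-\theta_x$ of $\overline M$ is a single nilpotent Jordan block. The horizontal subspaces of $\overline M$ are therefore the kernels of its powers. In particular $\overline M$ has a unique horizontal quotient $Q_j$ of each rank $j$.

The two bases also show that $\bigwedge^jM\subset p^{\binom j2}\bigwedge^j\phi^*M'$. Dividing by this power of $p$ and reducing, we obtain a nonzero morphism of bundles
\begin{equation}\label{wedge}
\det Q_j\longrightarrow F^*\det G_j(b).
\end{equation}

\smallskip
\textbf{Third step.} \emph{Irreducibility, and the case of a MUM point.} If $\Mf$ is positive, then $V$ is irreducible by Lemma~\ref{positive}(a) and \eqref{residue}.

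Suppose now that $x\in\Sigma$ is a MUM point, so that the residue of $B_0$ at $x$ has a cyclic vector. Assume that the same holds for $B_i$. By Proposition~\ref{descent}(b), we can lift this vector to $\varphi_x(e)$ with $e\in\widetilde M_{i,x}$. Then the $\theta_x^j\varphi_x(e)$ form a basis of $M_{i,x}$, so $M_i$ is cyclic. The $\theta_x^je$ form a basis both of $V_{i+1,x}$ and of $M_{i+1}\otimes\cO_x$, hence of $M_{i+1,x}$. So the residue of $B_{i+1}$ at $x$ has a cyclic vector. By induction every $M_i$ is cyclic.

Thus $\lambda_0$ has rank one. Its kernel is the horizontal hyperplane of $B_0$, which contains every proper horizontal subspace. A nonzero vector in a proper submodule of $V$ over $\Qb(z)$ would then give a nonzero series that reduces to $0$ at infinitely many primes. So $V$ is irreducible, and $B_0$ is stable by Lemma~\ref{spread}.

If $B_i$ is stable, then $\deg Q_j>0$ for $0<j<n$. By \eqref{wedge}, $I_{i+1}$ is then spanned by a positive vector, and $B_{i+1}$ is stable by Lemma~\ref{positive}(a). By induction, each $I_i$ with $i\ge1$ is spanned by a positive vector.

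\smallskip
\textbf{Fourth step.} \emph{We have $V_l\simeq V$ over $E$ for some $l\le N\tau_p/n$.} We first note that, for any fixed adapted marking, $B_i$ is semistable for all large $i$. Indeed, a horizontal quotient has degree at least $-2n^2|\Sigma|$ by Proposition~\ref{descent}(c). Since $p$ is large, \eqref{residue} forces this degree to be nonnegative.

For this step only, use a marking adapted also to all the factors of a composition series of $X$ over $\Qb(z)$. These factors have stable reductions. Let $i$ be a large multiple of $\tau_p$. Then $V_i$ is a quotient of $X_i\simeq X$, so some composition factor $Y$ has a nonzero horizontal map $Y\to V_i$ over $E$. After scaling by a power of $p$, Proposition~\ref{extension} gives a nonzero horizontal morphism $\overline Y\to B_i$. This morphism is injective, and hence so is $Y\to V_i$.

Pulling back, we embed the nilpotent log module $Y^*=(\phi^*)^iY$ in $V$. The lattice $Y^*\cap M_0$ of $Y^*$ has reduction of degree $0$. By Proposition~\ref{extension}, this reduction injects into $B_0$ by a horizontal morphism. Since $B_0$ is stable, $Y$ has rank $n$. Thus $V_i\simeq Y$.

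There are at most $N/n$ composition factors of rank $n$. So among $\lfloor N/n\rfloor+1$ consecutive large multiples of $\tau_p$, two give isomorphic modules $V_i\simeq V_{i+l}$. Pulling back gives $V\simeq V_l$.

\smallskip
\textbf{Fifth step.} \emph{Periodicity.} Return to the original marking. For every large $j$, scale an isomorphism $V\to V_{jl}$ so that it induces a nonzero map $B_0\to B_{jl}$. By Proposition~\ref{extension} this is a morphism from a stable connection to a semistable one. So it is bijective, and $M_0\simeq M_{jl}$. Taking antecedents, we get $M_l\simeq M_{(j+1)l}\simeq M_0$. By Proposition~\ref{extension} again, this isomorphism respects the local modules in both directions. We use it to identify $(V_{i+l},M_{i+l})$ with $(V_i,M_i)$ for all $i\ge0$. This proves (c), and shows that every $B_i$ is semistable.

\smallskip
\textbf{Sixth step.} \emph{The positive case.} Let $\widetilde P=\bigoplus_{j<n}\cO\,p^j\delta^j\ff\subset V=V_l$, and let $P\subset V_{l-1}$ be spanned by $\varphi(\widetilde P)$. Then $P$ is a cyclic lattice with $P'=M_0$. We show that $\overline P$ is stable.

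Fix $x$. The operator $p\partial$ preserves $\widetilde P$, and is linear and nilpotent modulo $p\widetilde P$. Consider \eqref{taylor} for $u\in\widetilde P$. The terms with $i\ge p$ lie in $pP\otimes\cO_x$, because $p^{p-1}$ divides $\eta_x^i/i!$ and $p^nM_0\subset p\widetilde P$. The terms with $i<p$ are $(\eta_x/p)^i\varphi((p\partial)^iu)/i!$. So, modulo $p$, the map $\varphi_x$ differs from $\varphi$ on $\widetilde P$ by a unipotent automorphism. Hence $\varphi_x(\widetilde P)$ spans $P\otimes\cO_x$.

By \S\ref{reduction}, $M_{0,x}$ has a basis $b_0,\dots,b_{n-1}$ compatible with the flag $(G_j(\ff))$. The vectors $p^jb_j$ form a basis of $\widetilde P\otimes\cO_x$ and of $V_x$. So the vectors $\varphi_x(p^jb_j)$ form a basis of $P_x$. It follows that, for the lattice $P$, the morphism \eqref{wedge} is an isomorphism at every $x$. Hence $\deg Q_j=pd_j>0$ for $0<j<n$, and $\overline P$ is stable.

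Choose $c\in\Z$ such that $p^cP$ lies in $M_{l-1}$ but not in $pM_{l-1}$. The resulting morphism $\overline P\to B_{l-1}$ is injective, so $M_{l-1}=p^cP$. Since $P'=M_0=M_l$, we have $c=0$. Therefore $I_l$ is the image of $\widetilde P$ in $B_0$, which is $k(z)\ff$. This completes (d).
\end{proof}

\subsection{Proof of Proposition \ref{descent}}

\begin{proof}[Proof of (a) and (b)]
Fix $x$ and drop it from $t_x,w_x,\theta_x$. The $p$-curvature $\theta^p-\theta$ is nilpotent modulo $p$. So $M_x=\bigoplus_{i\in\Z/p}M_x^{(i)}$, where $\theta-i$ is topologically nilpotent on $M_x^{(i)}$, and $M\otimes\cO_x$ decomposes in the same way. The projections are limits of polynomials in $\theta$. We have $wM_x^{(i)}\subset M_x^{(i+1)}$.

The part of index $0$ of $U\otimes\cO_x$ contains the image of $\varphi_x$, and equals it by a count of dimensions. Hence $M_x^{(0)}=\varphi_x(\widetilde M_x)$. This is a direct summand of a free $\phi_x(R_x)$-module, so $\widetilde M_x$ is free. Since $w^{p-i}M_x^{(i)}\subset M_x^{(0)}$ for $0\le i<p$, we get
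\begin{equation}\label{sandwich}
w^pM_x\subset R_x\varphi_x(\widetilde M_x)\subset M_x .
\end{equation}
So $U'_x=\widetilde M_x[1/p]$ is a free $\theta$-stable module with $U'_x\otimes\cO_x=U'\otimes\cO_x$.

Take a basis $(b_j)$ of $M$ that spans $M_x$ for almost all $x$. Among the projections of the $z^ib_j$ to $\varphi(U')$ we can select a basis $(\varphi(b'_j))$ of $M$. For almost all $x$ it lies in $M_x$ and reduces to a basis of $\overline M_x$. Then $(b'_j)$ is a basis of $\widetilde M_x$. So $U'$ is a log module.

Let $x\in\Sigma$. The eigenvalues of $\theta$ on $M_x/t^pM_x$ are the $\alpha+d$ with $0\le d<p$. Those of positive valuation are its eigenvalues on $M_x^{(0)}/t^pM_x^{(0)}$. Since $\theta\varphi_x=p\varphi_x\theta$, the exponents of $U'$ are the numbers $\sigma^{-1}((\alpha+d)/p)$, for an extension of $\sigma$ to $\overline K$. Nilpotence of the $p$-curvature puts the residue class of $\alpha$ in $\Fp$, and the same holds for every antecedent. Iterating, we find $\alpha\in\Z_p$. So $\sigma$ may be omitted, which proves (a).

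If $x\notin\Sigma$, then $w$ is a unit and \eqref{sandwich} is an equality. If $x\in\Sigma$ and the residue is nilpotent, then $M_x^{(0)}$ maps onto $M_x/tM_x$, and Nakayama's lemma applies. This proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
The local modules of $\phi^*U'$ are contained in those of $U$, so $p\deg U'\le\deg U$. Hence $\deg U_i\le1$ for large $i$.

Let $J$ be the bundle with underlying space $I$ whose lattice $J_x$ is the image of $\widetilde M_x$ in $\overline M{}'_x$. The map $\iota:\overline M\to F^*J$ is surjective, and $w_x^p\iota$ respects the lattices at $x$ by \eqref{sandwich}. So \eqref{muineq} gives
\[
p\,\mu(J)\ge\mu(F^*J)\ge\mu(\overline M)-p|\Sigma| .
\]
Let $B$ be the bundle with underlying space $\overline M{}'$ and lattices $B_x=\sum_{j<m}k[[t_x]]\theta_x^jJ_x\subset\overline M{}'_x$. Filter $B$ by the subspaces $I+\delta I+\dots+\delta^jI$. The operator $\delta^j$ induces a linear surjection from $J$ to the $j$-th graded piece, and $c_x^j\delta^j$ respects the lattices at $x$. By \eqref{muineq},
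\[
\mu(\overline M{}')\ge\mu(B)\ge\mu(J)-(m-1)(|\Sigma|-2)\ge\frac{\mu(\overline M)}p-m|\Sigma| .
\]
Apply this to each $M_i$. As $p\ge3$, for large $i$ both $\mu(\overline M_i)$ and the corresponding $\mu(B)$ are at least $-2m|\Sigma|$. For such $i$,
\[
\sum_x\frac1{D_x}\operatorname{length}\bigl(\overline M_{i+1,x}/B_x\bigr)=\deg U_{i+1}-\deg B\le1+2m^2|\Sigma| .
\]
Hence $t_x^C\overline M_{i+1,x}\subset B_x$, which is \eqref{zero}.
\end{proof}

\subsection{Proof of Propositions \ref{extension} and \ref{exponents}}
Let $T:U\to Y$ be a horizontal map between log modules of ranks $m$ and $m'$, and let $M,P$ be lattices with $T(M)\subset P$. The antecedents $T_i$ map $M_i$ to $P_i$. Fix $x\in\Sigma$ and write $t,\theta$ for $t_x,\theta_x$. For $a\ge0$, let $\pi_i(a)$ be the order of the pole of $T_i$ modulo $p^a$. This is the least integer $\pi\ge0$ such that
\[
t^\pi T_i(M_{i,x})\subset P_{i,x}+p^aP_i\otimes\cO_x .
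\]

\begin{lem}\label{poles}
Put $\kappa=2(1+mm'C)$, with $C$ as in Proposition~\ref{descent}(c), and assume $p>\kappa$. For each $a$ we have $\pi_i(a)\le\kappa$ for all large $i$. If $U$ and $Y$ are nilpotent, then $\pi_i(a)=0$ for all large $i$.
\end{lem}

\begin{proof}
Let $i$ be so large that \eqref{zero} holds, and put $r=\lceil\pi_i(a)/p\rceil$. For $u\in\widetilde M_{i,x}$, the element $\varphi_x(t^rT_{i+1}u)=t^{pr}T_i\varphi_x(u)$ lies in $P_{i,x}+p^aP_i\otimes\cO_x$. Projecting to the part of index $0$ gives
\[
T_{i+1}u\in t^{-r}P_{i+1,x}+p^aP_{i+1}\otimes\cO_x .
\]
The right side is a $\theta$-stable $R_x$-module. As $T_{i+1}$ is horizontal, \eqref{zero} gives
\begin{equation}\label{gaps}
\pi_{i+1}(b)\le C+\max\bigl(r,\pi_{i+1}(b-1)\bigr),\qquad 1\le b\le a .
\end{equation}

Suppose that $\pi=\pi_{i+1}(b)>\pi_{i+1}(b-1)$. In bases of $M_{i+1,x}$ and $P_{i+1,x}$, the coefficient of $t^{-\pi}$ in $T_{i+1}$ is $p^{b-1}Z$ with $Z\not\equiv0\bmod p$. The coefficients of higher poles vanish modulo $p^b$. If $\Gamma,\Gamma'$ are the residue matrices, horizontality gives
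\[
\pi Z\equiv\Gamma'Z-Z\Gamma\pmod p .
\]
So the nonzero values of $\pi_{i+1}$ lie in at most $mm'$ classes modulo $p$. They are multiples of $p$ if the residues are nilpotent.

List the distinct values $\pi_{i+1}(b)$, $b\le a$, that exceed $r$. By \eqref{gaps}, the first is at most $r+C$, and consecutive ones differ by at most $C$. If there were more than $mm'$ of them, the first $mm'+1$ would be distinct modulo $p$, since $p>mm'C$. This is impossible. Therefore
\[
\pi_{i+1}(a)\le r+mm'C\le\pi_i(a)/p+\kappa/2 .
\]
So $\pi_i(a)\le\kappa<p$ for large $i$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extension}]
Replacing $U$ by $U\otimes Y^\vee$, we may assume that $Y=E$ and $P_i=\cO$. If $x\notin\Sigma$, we add it to $\Sigma$ with $D_x=1$; the new residue is zero. Fix $a$. By Lemma~\ref{poles},
\[
T_i(M_{i,x})\subset R_x+p^a\cO_x
\]
for large $i$. By Proposition~\ref{descent}(b), $M_{i,x}\subset R_x\varphi_x(M_{i+1,x})$. Since $T_i\varphi_x=\phi_xT_{i+1}$, the displayed inclusion for $i+1$ implies the one for $i$. So it holds for $i=0$ and every $a$, and $T(M_x)\subset R_x$.
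\end{proof}

\begin{proof}[Proof of Proposition~\ref{exponents}]
Let $T:U\to U_\tau$ be an isomorphism and put $P=T(M)$. Fix $x\in\Sigma$. For an exponent $\alpha$ of $U$ at $x$, let $\alpha^{(i)}$ be the corresponding exponent of $U_i$.

Fix $a$ and apply Lemma~\ref{poles} to $T$ and $T^{-1}$. For large $i$, the maps $S=t^\kappa T_i$ and $S'=t^\kappa T_i^{-1}$ induce maps between $M_{i,x}/p^a$ and $P_{i,x}/p^a$. They satisfy $\theta S=S(\theta+\kappa)$ and $S'S=t^{2\kappa}$. The characteristic polynomial of $\theta$ on $P_{i,x}/t^{2\kappa+1}$ is
\[
\chi(\xi)=\prod_\beta\prod_{j=0}^{2\kappa}(\xi-\beta^{(i+\tau)}-j),
\]
where $\beta$ runs over the exponents of $U$ at $x$. The operator $t^{2\kappa}\chi(\theta+\kappa)=S'\chi(\theta)S$ is then divisible by $t^{2\kappa+1}$ on $M_{i,x}/p^a$. So $\chi(\theta+\kappa)$ kills $M_{i,x}/(t,p^a)$, and $\chi(\alpha^{(i)}+\kappa)\equiv0\bmod p^a$ for every $\alpha$.

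Write $\xi_i\approx\xi'_i$ if the $p$-adic distance from $\xi_i-\xi'_i$ to some fixed finite set of integers tends to $0$. As $a$ was arbitrary, there are self-maps $\rho_i$ of the set of exponents with $\alpha^{(i)}\approx(\rho_i\alpha)^{(i+\tau)}$. Put $q=p^\tau$. By Proposition~\ref{descent}(a), $q\alpha^{(i)}\approx(\rho_i\alpha)^{(i)}$. Since $\rho_i^{m+m!}=\rho_i^m$, we obtain $q^m(q^{m!}-1)\alpha^{(i)}\approx0$.

Thus $\alpha^{(i)}=r_i+\varepsilon_i$, where the $r_i$ lie in a finite subset of $\Q$ and $\varepsilon_i\to0$. The numbers $p\varepsilon_{i+1}-\varepsilon_i$ take finitely many values and tend to $0$, so they vanish for large $i$. Then $\varepsilon_i=p^j\varepsilon_{i+j}$ for all $j$, so $\varepsilon_i=0$. Hence $\alpha^{(i)}$ is rational, and so is $\alpha$.
\end{proof}

\section{Hypergeometric series and optimality}\label{optimal}

\subsection{The constant in the upper bound}
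Let $n\ge2$ and $s\ge3$, and put $f(z)=\mathfrak f_2(z^{s-2})^{n-1}$. The module of $\mathfrak f_2$ has a strong Frobenius structure for odd $p$ \cite[\S7]{VM}. Its differential Galois group is $\mathrm{SL}_2$, and its monodromy is a single Jordan block at each of $0$, $1/16$ and $\infty$. The module of $f$ is the $(n-1)$-th symmetric power of its pullback by $z\mapsto z^{s-2}$. It is irreducible of rank $n$, inherits the Frobenius structure, and has nontrivial monodromy at exactly $s$ points. Moreover $\Mf$ is MOM at zero. Since $h_p(\mathfrak f_2)=p/2$,
\[
h_p(f)=\frac{(n-1)(s-2)}2\,p .
\]

\subsection{The hypotheses}
The Frobenius structure cannot be omitted from Theorem~\ref{main}. The series $\exp(\arctan z)$ satisfies a Fuchsian equation of order one and is $p$-integral for $p\equiv1\bmod4$, but these reductions are transcendental \cite[\S2.1.2]{CFV}. The MUM point cannot be omitted from the upper bound either.

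\begin{prop}
For every $l\ge2$ there are an infinite set $\cS$ and $f\in\cF(\cS)$, with $\Mf$ of order two, such that for all $p\in\cS$ equation \eqref{lucas} holds with this $l$ and $h_p(f)\ge p^{l-1}/9$.
\end{prop}

\begin{proof}
Let $a=1/9$ and $c=2/9$. Let $b=0.\overline{13\cdots3}$, whose decimal period has length $l$. Let $\cS$ consist of the large primes $p$ with $10p\equiv1\bmod(10^l-1)$, and put $q=p^l$. Put
\[
g={}_2F_1(a,b;c;z)=\sum_mu_mz^m,\qquad f={}_2F_1(a+1,b;c;z)=g+9\delta g .
\]
Let $\langle\cdot\rangle$ be the fractional part in $(0,1]$. For $x\in\{a,b,c,1\}$, the least nonnegative residue of $-x$ modulo $p^j$ is $x_j=p^j\langle10^jx\rangle-x$. With $m_j$ the least nonnegative residue of $m$ modulo $p^j$, the $p$-adic valuation of $u_m$ is
\begin{equation}\label{val}
\sum_{j\ge1}\bigl(\mathbf 1_{m_j>a_j}+\mathbf 1_{m_j>b_j}-\mathbf 1_{m_j>c_j}\bigr).
\end{equation}
Here $a_j=(p^j-1)/9$ and $c_j=2a_j$. We have $a_j<b_j<c_j$ if $l\mid j$, and $b_j>c_j$ otherwise. Every term of \eqref{val} is nonnegative, so $g$ and $f$ are $p$-integral. By \cite[Th\'eor\`eme 6.2]{VM21}, $f\in\cF(\cS)$.

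We check that $u_{r+qm}\equiv u_ru_m\bmod p$ for $0\le r<q$. If $r>a_l$, both sides vanish modulo $p$, by the term $j=l$ of \eqref{val}. If $r\le a_l$, every factor of $(x)_r$ has valuation less than $l$, so $u_{r+qm}\in u_ru_{qm}(1+p\Z_p)$. Wilson's theorem gives $(x)_{pm}\in(-p)^m(\langle10x\rangle)_m(1+p\Z_p)$. Applying this $l$ times gives $u_{qm}\in u_m(1+p\Z_p)$, which proves the congruence. So $g$ satisfies \eqref{lucas} with $h_p(g)\le1/9$. In particular $\delta g_{|p}/g_{|p}=P/Q$ for coprime polynomials $P,Q$, and $f$ also satisfies \eqref{lucas}.

Put $A=a_{l-1}$. By \eqref{val}, $p$ divides $u_m$ for $A<m\le2A$, but not for $m=2A+1$. So $g_{|p}=g_1+g_2$, where $g_1$ is a polynomial of degree at most $A$ and $g_2$ has order $2A+1$. Suppose that $\hgt(P/Q)\le A$. Then $Q\delta g_1-Pg_1$ has degree at most $2A$, while $Q\delta g_2-Pg_2$ has order greater than $2A$. Their sum is zero, so both vanish. Hence $P/Q=\delta g_2/g_2$ takes the value $2A+1\equiv7/9$ at $0$. But $\delta g_{|p}/g_{|p}$ vanishes at $0$, a contradiction.

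Therefore $h_p(f)\ge\hgt(1+9P/Q)-h_p(g)\ge A+1-1/9\ge p^{l-1}/9$.
\end{proof}

\section{Calabi--Yau equations}\label{CY}

In \cite[\S8]{VM}, Theorem~A(2) is applied to $242$ series from the tables \cite{AESZ}, using a binomial formula for each. Corollary~\ref{crit} needs only the exponents. A Calabi--Yau operator of order four is MOM at zero and self-adjoint up to a twist, so that $e_1(x)+e_4(x)=e_2(x)+e_3(x)$ at every point.

\begin{cor}
Let $f=\sum a(m)z^m\in\cF(\cS)$. Suppose that $\Mf$ has order four, is MOM at zero, and has this symmetry. Then $f\in\cL(\cS')$ for a cofinite subset $\cS'$ of $\cS$ if and only if
\[
e_1(\infty)+\sum_{x\ne0,\infty}e_1(x)>0
\]
and
\[
e_1(\infty)+e_2(\infty)+\sum_{x\ne0,\infty}\bigl(e_1(x)+e_2(x)-1\bigr)>0 .
\]
In particular, suppose that $(e_1(x),e_2(x))=(0,1)$ for all $x\ne0,\infty$ and that $0<e_1(\infty)\le1$. Then for almost all $p\in\cS$ there is an $l$ with $1\le l\le N\tau_p/4$ such that
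\[
a(r+p^lm)\equiv a(r)a(m)\pmod p\qquad(0\le r<p^l,\ m\ge0).
\]
\end{cor}

\begin{proof}
The two expressions are $d_1$ and $d_2$. The symmetry gives $d_3-d_1=d_4/2=0$, so Corollary~\ref{crit} proves the first assertion. Under the additional hypotheses, $d_1$ and $d_2$ are positive. By Theorem~\ref{main}(1), $A_p$ is then a polynomial of degree at most $(p^l-1)e_1(\infty)<p^l$.
\end{proof}

The condition $(e_1,e_2)=(0,1)$ holds at conifold points, whose exponents are $(0,1,1,2)$, and at apparent singularities with exponents $(0,1,3,4)$.

\end{document}
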